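# A Marcinkiewicz theorem for expected signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Chevyrev, Friz and Ravot Licheri on random signatures with finitely many nonzero cumulants. If the logarithm of an expected signature is a tensor polynomial, then it is a Lie polynomial plus a sum of squares of Lie polynomials. The law is then that of a Brownian motion with drift in the signature group. For every $p\ge1$, we also determine which of these laws come from $p$-rough paths.

## 1. The problem and the results

Let $V=\mathbb R^d$. Let $T(V)$ be the algebra of real polynomials in noncommuting variables $e_1,\dots,e_d$, and $T((V))$ the algebra of formal series. Let $L=\bigoplus_{r\ge1}L_r\subset T(V)$ be the free Lie algebra, graded by tensor degree.

Write $\langle x,u\rangle$ for the coefficient of a word $u$ in $x$, and $\sqcup\!\sqcup$ for the shuffle product. The group $G$ of *group-like* series consists of those $x$ with constant term $1$ and
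$$\langle x,u\sqcup\!\sqcup u'\rangle=\langle x,u\rangle\langle x,u'\rangle .$$
It contains the signatures of all weakly geometric rough paths.

For a $G$-valued random variable $X$ with integrable coordinates, the components of $\log\mathbb E X$ are its *signature cumulants*. For $d=1$ they are the ordinary cumulants, up to factorials. Marcinkiewicz [13] proved that in this case only Gaussian laws have finitely many nonzero cumulants.

**Conjecture** (Chevyrev, Friz and Ravot Licheri [5, Conjecture 1]). *If $A=\log\mathbb EX$ belongs to $T(V)$, then $A\in L+LL$, where $LL$ is the span of products of two elements of $L$.*

### Previous results

Friz, Lyons and Seigal [7] treated deterministic rectifiable paths. They called random signatures with polynomial cumulants "Brownian-like", and suspected a relation with higher-order Brownian rough paths.

Call the least $m$ such that $A$ is a combination of products of at most $m$ Lie polynomials the *order* of $A$. The paper [5] proves three partial results.

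- The conjecture holds if $A$ lies in the enveloping algebra of a Lie subalgebra that becomes abelian in a finite-dimensional quotient of $L$, provided this quotient preserves the order of $A$ (Theorem 1.2).
- The highest weighted component of $A$ cannot be $cH^k$ with $c\neq0$, $0\ne H\in L$ and $k\ge3$ (Theorem 1.3).
- In graded nilpotent quotients, the lowest weighted component of $A$ has order at most two, with positive semidefinite quadratic part (Theorem 1.4).

The later preprint [18] studies matrix-curve obstructions and laws on Heisenberg quotients. To my knowledge, the general conjecture has remained open.

### New results

**Theorem A.** *Let $A\in T(V)$ have zero constant term. The following are equivalent.*

1. *$e^A=\mathbb EX$ for some $G$-valued random variable $X$.*
2. *$\langle e^A,f\sqcup\!\sqcup f\rangle\ge0$ for every finite real combination $f$ of words.*
3. *$A=b_0+\frac12\sum_{i=1}^n b_i^2$ for some $n\ge0$ and $b_0,\dots,b_n\in L$.*

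*In this case $X$ has the law of $S_1$, where*
$$dS_t=S_t\Big(b_0\,dt+\sum_{i=1}^n b_i\circ dB^i_t\Big),\qquad S_0=1, \tag{1}$$
*and $B$ is a standard $n$-dimensional Brownian motion.*

The new implication is $2\Rightarrow3$. It proves the conjecture and also gives positivity of the quadratic part. The equivalence of 1 and 2 is known in greater generality [17, Theorem 19.3], but we do not use that result.

Let $\mathcal S_p\subset G$ be the set of signatures of weakly geometric $p$-rough paths. The next theorem classifies the Brownian-like signatures of [7]. Here $\deg$ denotes tensor degree, with $\deg0=0$.

**Theorem B.** *Let $A\ne0$, $X$ and $b_0,\dots,b_n$ be as in Theorem A, and let $p\ge1$.*

*(a) Suppose $b_0,\dots,b_n$ span a line $\mathbb R\ell$. Then $X$ has the law of $\exp(Z\ell)$ with $Z$ Gaussian, possibly constant. The probability $\mathbb P(X\in\mathcal S_p)$ is $1$ if $\deg\ell\le p$, and $0$ otherwise.*

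*(b) Suppose their span has dimension at least two. Then $\mathbb P(X\in\mathcal S_p)$ is $1$ if*
$$\deg b_0\le p\quad\text{and}\quad 2\deg b_i<p\quad(1\le i\le n),$$
*and $0$ otherwise.*

For example, a random rectifiable path with polynomial cumulants has the signature of a segment with fixed direction and Gaussian signed length.

### Method

Our argument resembles the reduction strategy of Putinar and Schmüdgen [14, Sections 4, 8 and 9]. They push moment data forward, split off a bounded base that imposes no condition, and solve a lower-dimensional problem on the fibres. Their theorems concern uniqueness.

Here the push-forwards are matrix representations, and the unitary representations supply the bounded base. They move the leading symbol of $A$ to an arbitrary base point without changing the upper bound in our main inequality (6). Over each base point we restrict to a complex line and apply Liouville's theorem.

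Several ingredients have known sources. Spectral bounds were applied to this conjecture in [5]. Lemma 1 is a matrix form of the classical ridge inequality for characteristic functions. Section 3 uses the classical limit of large symmetric powers, as in [16]. The separation argument in Lemma 3 follows [6]. Representations sending $L_r$ to diagonal matrices are used in [4].

## 2. A spectral inequality

In Sections 2–4 we assume condition 2 of Theorem A.

Let $\Delta$ be the algebra homomorphism with $\Delta e_i=e_i\otimes1+1\otimes e_i$. It is cocommutative and dual to the shuffle product, and $\Delta\ell=\ell\otimes1+1\otimes\ell$ for $\ell\in L$. Put
$$c_u=\langle e^A,u\rangle,\qquad c_{u,u'}=\langle e^A,u\sqcup\!\sqcup u'\rangle .$$
Then $e^{\Delta A}=\Delta e^A=\sum c_{u,u'}\,u\otimes u'$. The $\ell^1$ norm with weights $R^{|u|+|u'|}$ is submultiplicative, and $\Delta A$ is a polynomial. Hence
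$$\sum_{u,u'}|c_{u,u'}|\,R^{|u|+|u'|}<\infty\qquad\text{for every }R>0. \tag{2}$$

A *representation* is a unital homomorphism $M:T(V)\to\mathbb C^{h\times h}$. The matrices $M(e_i)$ can be chosen freely. Equivalently, $M$ is a representation of the Lie algebra $L$. We call $M$ *unitary* if all $M(e_i)$ are skew-Hermitian. In that case $M(\ell)$ is skew-Hermitian for every $\ell\in L$.

Write $\Delta A=\sum A'\otimes A''$, a finite sum, and define
$$\mathcal L_M(\rho)=\sum M(A')\,\rho\,M(A'')^*,\qquad Q_M=\sum M(A'')^*M(A').$$
By cocommutativity, $Q_M$ is Hermitian. Also $\operatorname{tr}\mathcal L_M(\rho)=\operatorname{tr}(Q_M\rho)$.

We know positivity only for $e^A$, and not for $e^{tA}$ with $t$ small. The next lemma nevertheless gives an inequality for $A$ itself.

**Lemma 1.** *Every eigenvalue $\lambda$ of $M(A)$ satisfies $2\operatorname{Re}\lambda\le\lambda_{\max}(Q_M)$. Consequently,*
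$$\Big|\frac1h\operatorname{tr}e^{tM(A)}\Big|\le\exp\Big(\frac t2\lambda_{\max}(Q_M)\Big)\qquad(t\ge0). \tag{3}$$

*Proof.* The map sending $a\otimes b$ to the operator $\rho\mapsto M(a)\rho M(b)^*$ is multiplicative. By (2), the operator $\Phi=e^{\mathcal L_M}$ is therefore given by the absolutely convergent series
$$\Phi(\rho)=\sum_{u,u'}c_{u,u'}M(u)\rho M(u')^* .$$

Apply condition 2 to $f-\langle e^A,f\rangle1$. This shows that every finite principal submatrix of $(c_{u,u'}-c_uc_{u'})$ is positive semidefinite. Summing over words of bounded length and passing to the limit gives
$$\Phi(\rho)\ge e^{M(A)}\rho\,(e^{M(A)})^*\ge0\qquad\text{for }\rho\ge0 .$$

If $M(A)v=\lambda v$ with $v\ne0$, iteration gives $\Phi^j(vv^*)\ge e^{2j\operatorname{Re}\lambda}vv^*$. So the spectral radius $r(\Phi)$ is at least $e^{2\operatorname{Re}\lambda}$.

The Perron–Frobenius theorem for cones [1, Chapter 1] says that a linear map preserving a closed, pointed convex cone with nonempty interior has an eigenvector in that cone for its spectral radius. Apply it to $\Phi$ on the Hermitian matrices. We obtain $\rho\ge0$ with $\operatorname{tr}\rho=1$ and $\Phi(\rho)=r(\Phi)\rho$.

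Suppose first that the exponential is injective on the spectrum of $\mathcal L_M$. By the holomorphic functional calculus, $\mathcal L_M$ is then a function of $\Phi$. Thus $\mathcal L_M(\rho)=\mu\rho$, where $e^\mu=r(\Phi)$. Taking traces shows that $\mu=\operatorname{tr}(Q_M\rho)$ is real. Hence
$$2\operatorname{Re}\lambda\le\mu\le\lambda_{\max}(Q_M).$$

In general, put $M_s(e_i)=sM(e_i)$ for real $s$. For each integer $j\ne0$,
$$\det\big(\mathcal L_{M_s}\otimes I-I\otimes\mathcal L_{M_s}-2\pi ij\big)$$
is a polynomial in $s$. It is nonzero at $s=0$, because $\mathcal L_{M_0}=0$. So the preceding case applies to $M_s$ for all but countably many $s$. Let $s\to1$ and use continuity of eigenvalues.

Finally, (3) follows by writing the trace as a sum over eigenvalues. ∎

## 3. An inequality for the leading symbol

Let $A\neq0$, $D=\deg A$ and $W=L_1\oplus\dots\oplus L_D$. Choose an ordered basis of $W$ consisting of homogeneous elements. By the Poincaré–Birkhoff–Witt theorem [15], $A$ is a unique linear combination of ordered products of basis elements. The greatest length that occurs is the order $m$ of $A$.

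Keep only the products of length $m$, and replace each factor $\ell$ by $\xi(\ell)$. The result is the *symbol* $\sigma(\xi)$. It is a nonzero real homogeneous polynomial of degree $m$ on $W^*$. We also evaluate it at complex-valued functionals.

For a representation $M$, a unitary representation $U$, and unit vectors $v,w$ in their spaces, define functionals on $W$ by
$$\xi_v(\ell)=v^*M(\ell)v,\qquad i\eta_w(\ell)=w^*U(\ell)w. \tag{4}$$
The functional $\eta_w$ is real. We write $\mathbb E_{v,w}$ for the average over independent uniform points of the two unit spheres.

We first describe large symmetric powers. Let $\mathcal P_k$ be the space of homogeneous holomorphic polynomials of degree $k$ in $x\in\mathbb C^h$, viewed as a subspace of $L^2$ of the unit sphere. For a matrix $C$, put
$$C^{(k)}=\sum_{a,b}C_{ab}\,x_a\partial_b\quad\text{on }\mathcal P_k .$$
The map $C\mapsto C^{(k)}$ preserves commutators.

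We have $\|x^\alpha\|^2=(h-1)!\,\alpha!/(h-1+|\alpha|)!$, and distinct monomials are orthogonal. So the adjoint of multiplication by $x_b$, from $\mathcal P_{k-1}$ to $\mathcal P_k$, is $\partial_b/(k+h-1)$. In particular, $(C^{(k)})^*=(C^*)^{(k)}$.

It also follows that, for $P\in\mathcal P_k$, the orthogonal projection of $\bar x_bP$ onto $\mathcal P_{k-1}$ is $\partial_bP/(k+h-1)$. Euler's identity now gives
$$\sum_b\Big\|\bar x_bP-\frac{\partial_bP}{k+h-1}\Big\|^2=\frac{h-1}{k+h-1}\,\|P\|^2. \tag{5}$$

**Proposition 2.** *For every representation $M$, unitary representation $U$, integer $\nu\ge1$ and $t\ge0$,*
$$\Big|\mathbb E_{v,w}\exp\big(t\sigma(\nu\xi_v+i\eta_w)\big)\Big|\le\exp\Big(2^{m-1}t\max_v\sigma(\nu\operatorname{Re}\xi_v)\Big). \tag{6}$$

The right side does not depend on $U$.

*Proof.* Let $\mathcal H_k=\mathcal P_{\nu k}\otimes\mathcal P_k$, where the two factors are built on the spaces of $M$ and $U$. This is a subspace of $L^2$ of the product of the two spheres. Define a representation on it by
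$$M_k(\ell)=M(\ell)^{(\nu k)}\otimes I+I\otimes U(\ell)^{(k)}\qquad(\ell\in L).$$

For operators $T_k$ on $\mathcal H_k$ and a continuous function $f$, write $T_k\sim f$ if
$$\sup_{P\in\mathcal H_k,\ \|P\|=1}\|T_kP-fP\|\longrightarrow0 .$$
This relation has three properties.

- Such sequences are uniformly bounded, and the relation respects sums and products. By power series, $e^{tT_k}\sim e^{tf}$.
- The normalized trace of $T_k$ tends to $\int f$. Indeed, for an orthonormal basis $(P_j)$ of $\mathcal H_k$, unitary invariance gives $\sum_j|P_j|^2\equiv\dim\mathcal H_k$.
- If the $T_k$ are Hermitian and $f$ is real, then $\limsup\lambda_{\max}(T_k)\le\max f$.

Let $v$ and $w$ be the complex conjugates of the two sphere variables, and put $\theta=\nu\xi_v+i\eta_w$. By (5), for $\ell\in W$,
$$k^{-1}M_k(\ell)\sim\theta(\ell),\qquad k^{-1}M_k(\ell)^*\sim\overline{\theta(\ell)} .$$
Products of fewer than $m$ factors vanish in the limit after division by $k^m$. Therefore $k^{-m}M_k(A)\sim\sigma(\theta)$.

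A product $\ell_1\cdots\ell_j$ in $A$ contributes
$$\sum_{J\subset\{1,\dots,j\}}M_k(\ell_{J^c})^*M_k(\ell_J)$$
to $Q_{M_k}$, where $\ell_J$ is the ordered subproduct. After division by $k^j$, this is $\sim\prod_a\big(\theta(\ell_a)+\overline{\theta(\ell_a)}\big)$. Hence
$$k^{-m}Q_{M_k}\sim\sigma(2\operatorname{Re}\theta)=2^m\sigma(\nu\operatorname{Re}\xi_v).$$
Apply (3) to $M_k$ with $t/k^m$ in place of $t$, and let $k\to\infty$. ∎

**Lemma 3.** *Every real functional on $W$ equals $\eta_w$ for some unitary representation $U$ and unit vector $w$.*

*Proof.* The set of such functionals contains $0$. It is closed under addition by tensor products, under negation by complex conjugation, and under convex combinations by direct sums. So it is a linear subspace of $W^*$.

Suppose that it annihilates $\ell\in W$. Then the polynomial $\ell$ vanishes on all tuples of skew-Hermitian matrices. These matrices form a real form of $\mathbb C^{h\times h}$, so $\ell$ vanishes on all tuples of complex matrices. Taking left multiplication on the tensor algebra truncated above degree $D$ gives $\ell=0$. ∎

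## 4. Proof that 2 implies 3

Suppose that $m\ge3$. We prove by induction on $r=1,\dots,D$ that $\sigma(\xi)$ does not depend on $\xi|_{L_r}$. This makes $\sigma$ constant, which is a contradiction.

Fix $r$, and assume the claim for all smaller degrees.

**Step 1: restriction to complex lines.** Choose real functionals $a_1,\dots,a_r\in V^*$. With matrix units $E_{jk}$ and indices modulo $r$, define a representation by
$$C(e)=\sum_{j=1}^r a_j(e)E_{j,j+1}\qquad(e\in V).$$
For $\ell\in L_r$, the matrix $C(\ell)$ is diagonal. Its $j$th entry is
$$\chi_j(\ell)=(a_j\otimes a_{j+1}\otimes\dots\otimes a_{j+r-1})(\ell).$$
Extend $\chi_j$ by zero to the other summands of $W$. For a unit vector $v\in\mathbb C^r$, put $\chi_v=\sum_j|v_j|^2\chi_j$.

Given $z\in\mathbb C$, choose $\varepsilon_\nu$ with $\varepsilon_\nu^r=z/\nu$. Apply (6) with $M(e)=\varepsilon_\nu C(e)$ for $e\in V$. The functional $\nu\xi_v$ behaves as follows.

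- On $L_r$ it equals $z\chi_v$.
- On $L_s$ with $s>r$ it tends to zero as $\nu\to\infty$, uniformly in $v$.
- On $L_s$ with $s<r$ it may diverge, but by induction $\sigma$ does not depend on these coordinates.

Letting $\nu\to\infty$, we obtain
$$\Big|\mathbb E_{v,w}\exp\big(t\sigma(z\chi_v+i\eta_w)\big)\Big|\le\exp\Big(2^{m-1}t\max_v\big[(\operatorname{Re}z)^m\sigma(\chi_v)\big]\Big) \tag{7}$$
for all $z\in\mathbb C$, all $t\ge0$ and all unitary $U$.

**Step 2: the lines through the origin.** We show that $Y(v)=\sigma(\chi_v)$ vanishes identically. Take $U(e_i)=0$, so that $\eta_w=0$. Since $Y$ is real and continuous, and the uniform measure has full support,
$$\lim_{t\to\infty}\frac1t\log\mathbb E_v e^{\pm tY}=\max(\pm Y). \tag{8}$$

There is an $m$th root of unity $\zeta$ with $|\operatorname{Re}\zeta|\le\frac12$. For $m=3,4,5$, take $e^{2\pi i/m}$. For $m\ge6$, some root has argument in $[\pi/3,2\pi/3]$.

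If $m$ is odd, put $z=\pm\zeta$ in (7). By (8), $\max(\pm Y)\le\frac12\max|Y|$. Thus $Y=0$.

If $m$ is even, put $z=\zeta$. This gives $\max Y\le c\max Y$, where $c=2^{m-1}(\operatorname{Re}\zeta)^m\in[0,\frac12]$. Hence $Y\le0$, and the right side of (7) is at most $1$ for every $z$. Taking $z^m=-1$ now gives $\max(-Y)\le0$. Again $Y=0$.

**Step 3: arbitrary base points.** By Step 2, the right side of (7) equals $1$. For every unitary $U$ and $t\ge0$, the entire function
$$z\longmapsto\mathbb E_{v,w}\exp\big(t\sigma(z\chi_v+i\eta_w)\big)$$
is therefore bounded, and hence constant.

Differentiate twice in $t$ at $0$, and put $z=iy$ with $y$ real. By homogeneity,
$$\mathbb E_{v,w}\big[\sigma(y\chi_v+\eta_w)^2\big]\quad\text{does not depend on }y. \tag{9}$$

Write $\sigma(y\chi_v+\eta_w)=\sum_jy^jg_j(v,w)$, with $g_j$ real and continuous. Suppose some $g_j$ with $j\ge1$ is not identically zero, and take the largest such $j$. The coefficient of $y^{2j}$ in (9) is then $\mathbb E_{v,w}g_j^2>0$, which is impossible. In particular, $g_1\equiv0$.

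Take $v$ to be the first coordinate vector. Then $(\partial_{\chi_1}\sigma)(\eta_w)=0$ for all $U$ and $w$. By Lemma 3, $\partial_{\chi_1}\sigma=0$.

As the $a_j$ vary, the functionals $\chi_1=(a_1\otimes\dots\otimes a_r)|_{L_r}$ span $L_r^*$. This completes the induction and proves that $m\le2$.

**Step 4: positivity.** If $m\le1$, then $A\in L$. Let $m=2$. Taking $M(e_i)=0$ in (6) gives
$$\mathbb E_w\exp(-t\sigma(\eta_w))\le1\qquad(t\ge0).$$
As in (8), this forces $\sigma(\eta_w)\ge0$ for every $w$. By Lemma 3, $\sigma$ is positive semidefinite.

So $\sigma(\xi)=\frac12\sum_{i=1}^n\xi(b_i)^2$ for some $b_i\in W$. The element $b_0=A-\frac12\sum_i b_i^2$ has order at most one and no constant term. Thus $b_0\in L$. ∎

## 5. Completion of Theorem A

Condition 1 implies condition 2, since $\langle\mathbb EX,f\sqcup\!\sqcup f\rangle=\mathbb E\langle X,f\rangle^2$.

Assume condition 3. Equation (1) can be solved level by level, and every coordinate has all moments. The solution is group-like by the Stratonovich chain rule. Its Itô form is
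$$dS_t=S_tA\,dt+\sum_iS_tb_i\,dB_t^i .$$
Hence $\mathbb ES_t=e^{tA}$, which gives condition 1.

It remains to identify the law. If $X$ is group-like and $\mathbb EX=e^A$, then $\mathbb E|\langle X,u\rangle|\le c_{u,u}^{1/2}$. By (2),
$$\sum_uR^{|u|}\,\mathbb E|\langle X,u\rangle|<\infty\qquad\text{for all }R>0.$$
Thus $\mathbb EX$, and almost surely $X$, have infinite radius of convergence. Chevyrev and Lyons [6, Proposition 6.1] proved that group-like random variables with these properties are determined in law by their expectation. So $X$ has the law of $S_1$. ∎

We obtain a signature version of Janson's criterion for normal convergence [11].

**Corollary.** *Let $X_j$ be $G$-valued random variables with integrable coordinates. Suppose that $\log\mathbb EX_j$ converges coordinatewise to a polynomial $A$. Then $A$ satisfies condition 3, and $X_j\to S_1$ in law for the product topology.*

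*Proof.* We have $\mathbb EX_j\to e^A$ coordinatewise, so condition 2 passes to the limit. By the shuffle identity, each coordinate of $X_j$ is bounded in $L^2$. The laws are therefore tight on the closed set $G$, and each coordinate is uniformly integrable. Every limit law has expectation $e^A$, so Theorem A identifies it. ∎

**Remark.** Theorem A also holds over a countable alphabet. Indeed, $A$ involves only finitely many letters, and $\mathbb E\langle X,u\rangle^2=0$ whenever $u$ contains another letter. By the Hopf algebra isomorphisms in [2] and [9], it therefore applies to branched and quasi-shuffle signatures.

## 6. Proof of Theorem B

The set $\mathcal S_p$ is $\sigma$-compact, by Hölder reparametrization and the Arzelà–Ascoli theorem. In particular it is Borel, and we may take $X=S_1$.

Write $S_{s,t}=S_s^{-1}S_t$. Let $(x)_j$ be the level-$j$ component of $x$, and let $\pi_N$ be truncation above level $N$. Put $q=\max_{i\ge1}\deg b_i$, with $q=0$ if there is no noise.

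For a word $I=i_1\cdots i_k$ in $\{0,\dots,n\}$, let $B^I_{s,t}$ be the iterated Stratonovich integral, where $B^0_t=t$. Let $n_0(I)$ and $n_1(I)$ count its zero and nonzero letters. Then
$$S_{s,t}=\sum_IB^I_{s,t}\,b_{i_1}\cdots b_{i_k},\qquad |B^I_{s,t}|\le C_{I,\alpha}|t-s|^{n_0(I)+\alpha n_1(I)}. \tag{10}$$
Only finitely many words contribute to each level. The bound is the standard Kolmogorov estimate for Brownian iterated integrals; see [8]. Almost surely it holds on $[0,1]$ for all $I$ and all $\alpha<\frac12$, with finite random constants.

### Sufficiency

Suppose $\deg b_0\le p$ and $2q<p$. A word contributing to level $j$ satisfies $j\le pn_0+qn_1$. Taking $\alpha=q/p$ in (10) gives
$$|(S_{s,t})_j|\le C_j|t-s|^{j/p}\qquad(j\ge1).$$
By uniqueness in Lyons' extension theorem [12], $S$ is the signature path of the weakly geometric $p$-rough path $\pi_{\lfloor p\rfloor}S$. This proves sufficiency in (b).

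In (a) the $b_i$ commute, so $S_1=\exp(Z\ell)$ with $Z$ Gaussian. For each value $c$ of $Z$, apply the same argument to the deterministic path $\exp(tc\ell)$.

### Two lemmas

**Lemma 4.** *In case (b), for all sufficiently large $N$, the path $\pi_NS$ is almost surely injective on $[0,1]$.*

*Proof.* By the Shirshov–Witt theorem [15], the Lie algebra generated by $b_0,\dots,b_n$ is free. Its dimension is at least two, so it is infinite-dimensional. Take $N>\deg A$ so large that its image $\mathfrak n$ under $\pi_N$ has dimension at least six.

The process $\Gamma=\pi_NS$ is a left-invariant diffusion on the nilpotent group $\exp\mathfrak n$. Its generator is $\mathcal A=b_0+\frac12\sum_i b_i^2$, with the $b_i$ read as vector fields. We use Euclidean balls in exponential coordinates.

The measure $\mu=\mathbb E\int_0^\infty e^{-t}\delta_{\Gamma_t}\,dt$ solves $(1-\mathcal A^*)\mu=\delta_1$. The vector fields $b_0,\dots,b_n$ generate $\mathfrak n$. So by Hörmander's hypoellipticity theorem [10], $\mu$ has a smooth density away from $1$. Hence
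$$\mu(B(g,2\varepsilon))=O(\varepsilon^6),$$
uniformly for $g$ in any compact set not containing $1$.

After hitting $B(g,\varepsilon)$, the diffusion stays in $B(g,2\varepsilon)$ for a time $c\varepsilon^2$ with probability at least $\frac12$, because its coefficients are locally bounded. By the strong Markov property, the probability of hitting $B(g,\varepsilon)$ by time $1$ is $O(\varepsilon^4)$.

A $\frac13$-Hölder curve is covered by $O(\varepsilon^{-3})$ balls of radius $\varepsilon$. Consequently, up to time $1$, the process $\Gamma$ almost surely misses any fixed such curve, except possibly at the point $1$.

Fix a rational $t\in(0,1)$ and condition on the past. Apply this conclusion to the curve $\{\Gamma_t^{-1}\Gamma_s:s\le t\}$ and the independent future increments. Almost surely, for all rational $t$,
$$\Gamma_s=\Gamma_{s'}\text{ with }s<t<s'\quad\Longrightarrow\quad\Gamma_s=\Gamma_t .$$
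A double point would therefore make $\Gamma$ constant on an interval. This is impossible: some noise field is nowhere zero, so the quadratic variation of $\Gamma$ is strictly increasing. ∎

We use the following theorem of Boedihardjo, Geng, Lyons and Yang [3, Theorem 1.1]: *a weakly geometric rough path with trivial signature has the form $\psi\circ\varphi$, where $\varphi$ is a continuous loop in a real tree and $\psi$ is a map defined on that tree.*

**Lemma 5.** *Let $N>\max(p,\deg A)$ be an integer. Consider a sample path for which (10) holds, $\pi_NS$ is injective, and $S_1\in\mathcal S_p$. Then*
$$\sup_{0=t_0<\dots<t_k=1}\ \sum_a|(S_{t_a,t_{a+1}})_j|^{p/j}<\infty\qquad(1\le j\le N). \tag{11}$$

*Proof.* We have $\deg A=\max(\deg b_0,2q)$, since a nonzero sum of squares of Lie elements has order two and cannot cancel a Lie element. By the sufficiency argument, $\pi_NS$ is thus a weakly geometric $N$-rough path with signature $S_1$.

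Let $y$ be the level-$N$ lift of a weakly geometric $p$-rough path with signature $S_1$. It has finite $p$-variation. The path $\pi_NS$ followed by the reversal of $y$ has trivial signature. Hence there are continuous paths $\varphi_1,\varphi_2$ in a real tree, with the same endpoints, such that
$$\pi_NS=\psi\circ\varphi_1,\qquad y=\psi\circ\varphi_2 .$$

The path $\varphi_1$ is injective, so it parametrizes an arc. In a real tree, every path contains the arc between its endpoints. Therefore the first time $\tau(t)$ at which $\varphi_2$ visits $\varphi_1(t)$ exists and increases with $t$. Thus $\pi_NS_t=y_{\tau(t)}$, and (11) follows from the same bound for $y$. ∎

### Necessity

In case (b), suppose $\mathbb P(S_1\in\mathcal S_p)>0$. By Lemmas 4 and 5, the bound (11) holds with positive probability.

Taking $\alpha=2/5$ in (10) gives
$$(S_{s,t})_q=\sum_{i\ge1}(b_i)_q\,(B^i_t-B^i_s)+O(|t-s|^{4/5}).$$
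The remainder has finite $2$-variation. The main term is the increment of a nonzero Brownian motion, which almost surely has infinite $2$-variation [8, Chapter 13]. So (11) forces $p>2q$.

Now suppose that $j=\deg b_0>p$. A word consisting only of nonzero letters needs at least three letters to contribute to level $j$, because $j>2q$. Every other contributing word, apart from the single letter $0$, contains a zero and at least one further letter. By (10),
$$(S_{s,t})_j=(t-s)(b_0)_j+O(|t-s|^{6/5}).$$
On the uniform partition into $k$ intervals, the sum in (11) therefore grows like $k^{1-p/j}$. This contradiction proves that $\deg b_0\le p$.

In case (a), $Z\ne0$ almost surely because $A\ne0$. Fix $c\ne0$, and suppose that $\exp(c\ell)\in\mathcal S_p$. The deterministic path $\exp(tc\ell)$ is injective after truncation at any level $N\ge\deg\ell$. Apply Lemma 5 and the preceding paragraph with $n=0$ and $b_0=c\ell$. This gives $\deg\ell\le p$. ∎
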